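\documentclass[aps,twocolumn,pra,nofootinbib,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb,physics}
\usepackage[colorlinks=true]{hyperref}

\begin{document}

\title{Both qubits of an entangled pair can be recycled without limit\\ by projective measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Known protocols that recycle Bell nonlocality on both sides of a qubit pair either bias the inputs or relay a memory along with the qubits. We show that neither is needed when classical randomness is shared. For any $m$ and $n$, we give a projective protocol in which $m$ sequential observers of one qubit and $n$ of the other violate the CHSH inequality in all $mn$ pairings. It works for every pure entangled state, including the maximally entangled one. We then determine exactly which two-qubit states allow unbounded recycling: the entangled states that are perfectly correlated along some pair of directions. General qubit instruments do not enlarge this class, even if only one qubit is recycled. These results answer questions of Steffinlongo and Tavakoli and of Brown and Colbeck. Finally, we prove that doubly exponential decay of the violation is unavoidable for projective protocols on the maximally entangled state.
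\end{abstract}

\maketitle

\textit{Introduction.---} A test of the Clauser-Horne-Shimony-Holt (CHSH) inequality \cite{CHSH} normally uses up its entangled pair, since a basis projection on either qubit destroys the entanglement. Silva \textit{et al.}~\cite{Silva} observed that a gentler measurement can produce a violation and still leave enough entanglement for a second observer of the same qubit.

Much is now known about recycling one of the two qubits. Brown and Colbeck \cite{Brown} obtained arbitrarily many violations with unsharp measurements, for a class of states containing all pure entangled ones. They asked whether any other states have this property. Steffinlongo and Tavakoli \cite{ST} showed that projective measurements, mixed by classical randomness, give two and even three violations (see also \cite{Xiao,Khandelwal}). Sasmal, Kanjilal and Pan \cite{Sasmal} raised this to any number.

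Recycling both qubits has proved harder. Cheng \textit{et al.}~\cite{Cheng1,Cheng2} conjectured that it is impossible for independent observers with unbiased inputs, already with two observers per side. Ref.~\cite{ST} asked whether shared randomness could help. The positive results so far use other resources, such as larger entangled systems \cite{Cabello,Cheng2}, strongly biased inputs \cite{Cheng2}, or a record that travels with the qubits. Cai \textit{et al.}~\cite{Cai} reach two observers per side by forwarding the outcomes. The strongest result is due to Steffinlongo, D'Alessandro and Renner \cite{SDR}, who reach any number per side by relaying a memory with each qubit. This memory is a trit, or a bit if randomness is shared. Their protocol rests on Hardy's paradox and therefore excludes the maximally entangled state.

Here we show that, with shared randomness, the memory can be dropped altogether and no pure entangled state is excluded. Arbitrarily many observers on each side can all violate the CHSH inequality with one another, using unbiased inputs and projective measurements and relaying only the two qubits. We then prove a converse. Every two-qubit state that our protocol does not cover allows only bounded recycling, whatever qubit instruments are used. In particular, the condition of Brown and Colbeck is necessary. We close with the size of the violations and some open problems.

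\textit{Sequential scenario.---} A source emits a two-qubit state $\rho$. One qubit visits parties $A_1,\ldots,A_m$ in turn, and the other visits $B_1,\ldots,B_n$. Each party receives a private, uniformly random bit as input, applies a quantum instrument, and outputs $\pm1$. The instruments may depend on a shared variable $\lambda$, which has distribution $p(\lambda)$ and is independent of the inputs. Any local randomness is included in $\lambda$.

For fixed $\lambda$, averaging over a party's input and summing over the output gives a channel. Let $\Lambda_l$ be the composition of the channels of $B_1,\ldots,B_{l-1}$. The \textit{effective observable} $B^l_y$ is the image under $\Lambda_l^\dagger$ of the observable that $B_l$ measures on input $y$. It acts on the qubit emitted by the source. We define $A^k_x$ in the same way. The pair $A_k-B_l$ tests
\begin{equation}\label{chsh}
S_{kl}\equiv\sum_\lambda p(\lambda)S^{(\lambda)}_{kl}\leq 2,
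\end{equation}
where $S^{(\lambda)}_{kl}=\sum_{x,y}(-1)^{xy}\langle A^k_x\otimes B^l_y\rangle_\rho$. Every pair uses all rounds, with no postselection on $\lambda$. A party whose two effective measurements are jointly measurable cannot take part in a violation \cite{Fine}.

We distinguish three nested classes of protocols. In a \textit{projective} protocol \cite{ST}, each measurement is either a basis projection or trivial (observable $\pm\openone$), and it may be followed by a unitary that depends on the input and output. In a \textit{qubit} protocol, any instrument from a qubit to a qubit is allowed. In an \textit{unrestricted} protocol, the instruments may relay systems of any dimension, including ancillas and records of inputs and outputs.

\textit{Unbounded recycling of both qubits.---} Consider the states
\begin{align}\nonumber
\rho={}&\frac{1+\mu}{2}\ketbra{00}{00}+\frac{1-\mu}{2}\ketbra{11}{11}\\\label{states}
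&+\frac{C}{2}\left(\ketbra{00}{11}+\ketbra{11}{00}\right),
\end{align}
with $0<C\leq\sqrt{1-\mu^2}$. Up to local unitaries, these are exactly the entangled two-qubit states that are perfectly correlated along some pair of directions. By the Schmidt decomposition, they include all pure entangled states. They satisfy $\langle\sigma_Z\otimes\sigma_Z\rangle=1$, $\langle\sigma_X\otimes\sigma_X\rangle=C$ and $\langle\sigma_Z\otimes\openone\rangle=\langle\openone\otimes\sigma_Z\rangle=\mu$. Expectation values that pair $\sigma_X$ with $\sigma_Z$ or $\openone$ vanish.

We let $\lambda=(i,j)$ name a target pair $A_i-B_j$. On input $0$, every party measures $\sigma_Z$. On input $1$, the parties measure
\begin{equation}\label{protocol}
\begin{aligned}
A_k:&\quad\begin{cases}\openone & k<i,\\ \cos\theta\,\sigma_Z+\sin\theta\,\sigma_X & k=i,\\ \sigma_Z & k>i,\end{cases}\\
B_l:&\quad\begin{cases}-\openone & l<j,\\ -\sigma_X & l=j,\\ \sigma_Z & l>j,\end{cases}
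\end{aligned}
\end{equation}
where $\theta\in(0,\frac\pi2)$ depends on $\lambda$. No unitaries are applied.

Several ingredients have been used before. Mixing strategies that each favour one pair is the method of Ref.~\cite{ST}. Nearly parallel settings, which trade a linear gain against a quadratic loss, are central to Ref.~\cite{Brown}. Parties who wait by making one setting trivial appear in Refs.~\cite{ST,Sasmal,SDR}. The new ingredient is to treat the two sides differently, in such a way that the losses of all $mn$ pairs become triangular in a single ordering. To see this, give the pair $A_k-B_l$ the rank
\begin{equation}
r(k,l)=ml+1-k\in\{1,\ldots,N\},\qquad N=mn.
\end{equation}
The channel of a party who precedes the target preserves $\sigma_Z$ and halves $\sigma_X$. We now go through the pairs by rank.

\textbf{Case (i):} The target pair. Its effective observables are $A^i_0=B^j_0=\sigma_Z$, $A^i_1=\cos\theta\,\sigma_Z+2^{1-i}\sin\theta\,\sigma_X$ and $B^j_1=-2^{1-j}\sigma_X$. Hence
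\begin{equation}\label{gain}
S^{(\lambda)}_{ij}=1+\cos\theta+2^{2-i-j}C\sin\theta,
\end{equation}
which exceeds $2$ at first order in $\theta$.

\textbf{Case (ii):} Pairs of lower rank. These have $l<j$, or $l=j$ and $k>i$. In all of them $B^l_0=\sigma_Z$. For $k>i$, both effective observables of $A_k$ equal $(1-\frac12\sin^2\theta)\sigma_Z+2^{-i}\sin\theta\cos\theta\,\sigma_X$. Therefore
\begin{equation}\label{small}
2-S^{(\lambda)}_{kl}=\begin{cases}0 & k<i,\ l<j,\\ (1+\mu)(1-\cos\theta) & k=i,\ l<j,\\ \sin^2\theta & k>i,\ l\leq j.\end{cases}
\end{equation}
These pairs miss the local bound only at second order in $\theta$.

\textbf{Case (iii):} Pairs of higher rank. If $l=j$ and $k<i$, then $S^{(\lambda)}_{kl}=1+\mu$. If $l>j$, then $B^l_0=B^l_1=\sigma_Z/2$, so $S^{(\lambda)}_{kl}$ equals $1$ for $k\leq i$ and $1-\frac12\sin^2\theta$ for $k>i$. All these values lie in $[0,2]$.

\textbf{Shared randomness:} Label each strategy by the rank $s$ of its target, and let $u_s$ be its value of $\sin\theta$. Let $D_{rs}$ be the CHSH parameter of the pair of rank $r$ under strategy $s$, minus $2$. Put $\kappa=2^{2-m-n}C$. Since $1-\cos\theta\leq\sin^2\theta$, the three cases give
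\begin{equation}\label{D}
\begin{aligned}
&D_{rr}\geq\kappa u_r-2u_r^2,\\
&-2u_s^2\leq D_{rs}\leq0 &&\text{for } r<s,\\
&-2\leq D_{rs}\leq 0 &&\text{for } r>s.
\end{aligned}
\end{equation}
Strategies of higher rank should thus be used more often and with smaller angles. For $r=0,\ldots,N$, set
\begin{equation}
u_r=\left(\frac{\kappa}{16}\right)^{2^r-1},\qquad w_r=\frac{2^{-r}}{u_r^2}.
\end{equation}
Then $w_0=1$ and $u_r=\kappa u_{r-1}^2/16$, so that $w_r\geq2w_{r-1}$ and $\kappa u_rw_r=8w_{r-1}$. For every $r\geq1$,
\begin{align}\nonumber
\sum_{s=1}^N D_{rs}w_s&\geq\kappa u_rw_r-2\sum_{s=r}^N2^{-s}-2\sum_{s=1}^{r-1}w_s\\\label{positive}
&\geq8w_{r-1}-2-4w_{r-1}\geq2.
\end{align}
Now use strategy $s$ with probability $w_s/W$, where $W=\sum_{s=1}^Nw_s\leq2w_N$. Every pair then exceeds the local bound by at least $1/w_N\geq u_N^2$. We conclude that, for all $k\leq m$ and $l\leq n$,
\begin{equation}\label{main}
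S_{kl}\geq2+\left(\frac{C}{2^{m+n+2}}\right)^{2^{mn+1}}.
\end{equation}
Thus, for every state \eqref{states} and every $m$ and $n$, a projective protocol makes all $mn$ pairs violate the CHSH inequality.

\textit{Prescribed violations and higher dimensions.---} The same strategies can divide the violation among the pairs in any proportions. The reason is that $D$ is a nonsingular M-matrix \cite{Berman}, and we recall the standard argument. Suppose that $Dv\geq0$ entrywise, and that $\tau=\min_sv_s/w_s$ is negative and attained at $s=r$. The vector $v-\tau w$ is non-negative and its $r$th entry is zero, so \eqref{D} gives $[D(v-\tau w)]_r\leq0$. But \eqref{positive} makes this number positive. Hence $Dv\geq0$ implies $v\geq0$, which means that $D^{-1}$ exists and has non-negative entries. Given any numbers $t_{kl}\geq0$, not all zero, the distribution $p\propto D^{-1}t$ therefore yields
\begin{equation}
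S_{kl}=2+\epsilon\,t_{kl}\qquad\text{for all }k,l,
\end{equation}
with a common $\epsilon>0$. In particular, any set of pairs can be made the exact set that violates \eqref{chsh}.

The protocol also extends to pure entangled states of any dimension. Choose two Schmidt terms with non-zero coefficients and total weight $q$. Apply \eqref{protocol} on the local subspaces that they span, and let every observable equal $+1$ on the complements. The effective observables are block diagonal, and the two sides are always found in corresponding blocks. The complement contributes the value $2$, so each violation is the two-qubit violation multiplied by $q$.

\textit{General instruments do not reach more states.---} The protocol relies on the perfect correlation in \eqref{states}, and one might hope that better instruments remove this requirement. They do not. For a two-qubit state $\rho$, the following four statements are equivalent.
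\begin{itemize}
\item[(a)] Up to local unitaries, $\rho$ has the form \eqref{states}.
\item[(b)] For all $m$ and $n$, some projective protocol gives $S_{kl}>2$ for every pair.
\item[(c)] For $m=1$ and all $n$, some qubit protocol gives $S_{1l}>2$ for every $l$.
\item[(d)] For all $m$ and $n$, some unrestricted protocol gives $S_{kl}>2$ for every pair.
\end{itemize}
We have shown that (a) implies (b), and (b) trivially implies (c) and (d). Appendix A proves that (d) implies (a). The idea is that the average measurements of a long chain are nearly jointly measurable, which forces the kernel of $\rho$ to contain suitable product vectors. Appendix B proves that (c) implies (a), which requires excluding one further family of rank-two states.

Let $T$ be the correlation matrix of $\rho$, with entries $T_{ab}=\langle\sigma_a\otimes\sigma_b\rangle$. Statement (a) says that the largest singular value of $T$ is $1$ and that the second is positive. This is the sufficient condition of Brown and Colbeck \cite{Brown}. Their scenario is that of (c) without shared randomness, so their condition is also necessary. Moreover, whenever general qubit instruments can recycle one qubit without limit, projective measurements with shared randomness can recycle both.

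\textit{Experimental considerations.---} Each party either leaves the qubit alone or measures it in a basis and passes on the resulting eigenstate. These are the operations already needed for one-sided projective recycling \cite{ST,Xiao}. The difficulty lies in the size of the violations.

For short chains, \eqref{main} is far from optimal. Appendix D gives a projective protocol for $m=n=2$ and the state $\ket{\phi^+}=(\ket{00}+\ket{11})/\sqrt2$ in which all four pairs obtain
\begin{equation}\label{four}
S_{kl}=\frac{1+20\sqrt{23}}{47+\sqrt2}\approx2.0018.
\end{equation}
Under white noise, a visibility above $99.91\%$ suffices. We do not claim that this value is optimal.

For long chains, doubly exponential decay has been observed in particular one-sided protocols \cite{Silva,Brown}. In Appendix C we prove that \textit{every} projective protocol on $\ket{\phi^+}$ with $n\geq20$ obeys
\begin{equation}\label{upper}
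\min_{k,l}S_{kl}\leq2+2^{-2^{\lfloor n/2\rfloor-9}}.
\end{equation}
Together with \eqref{main}, this shows that for each fixed $m$ the best common violation in this setting is $2^{-2^{\Theta(n)}}$.

\textit{Outlook.---} Shared randomness removes the obstacle to recycling both qubits, and projective measurements then reach every two-qubit state that allows unbounded two-sided recycling at all.

Three problems remain. (1) Our variable $\lambda$ is common to both sides, which the protocols of Refs.~\cite{Cai,SDR} do not require. The conjecture of Refs.~\cite{Cheng1,Cheng2} for parties without shared randomness is therefore not decided here. How many observers per side can general qubit instruments support in that case? (2) For $m=n$, the exponent is $2^{O(n^2)}$ in \eqref{main} and $2^{\Omega(n)}$ in \eqref{upper}. What is the true rate, and do partially entangled states improve it? (3) Our converse concerns the CHSH inequality. Can Bell inequalities with more settings extend unbounded recycling to other states?

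\onecolumngrid

\subsection*{Appendix A: Necessary condition for unrestricted protocols}
\renewcommand\theequation{A\arabic{equation}}
\setcounter{equation}{0}

We prove that (d) implies (a). Separable states give no violation and pure entangled states satisfy (a), so we take $\rho$ to be entangled and mixed.

Suppose that $S_{1l}>2$ for all $l$. Then some value of $\lambda$ has
\begin{equation}\label{sum}
\sum_{l=1}^n(S_l-2)>0,\qquad S_l\equiv S^{(\lambda)}_{1l}.
\end{equation}
Fix this $\lambda$, and write $Q_x=A^1_x$ for the observables of the first party. The sum is affine in each $Q_x$. We may therefore replace each of them by an extreme point of $\{-\openone\leq Q\leq\openone\}$ while keeping \eqref{sum}. Neither can be $\pm\openone$, since that would give $S_l\leq2$ for all $l$. Hence we may assume that $Q_0$ and $Q_1$ are basis projections.

\subsection*{1. Long chains are almost jointly measurable}

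Let $J$ be any set of $\nu$ parties on the $B$ side, and put $\bar B_z=\frac1\nu\sum_{l\in J}B^l_z$. We claim that there is a jointly measurable pair $(\tilde B_0,\tilde B_1)$ with
\begin{equation}\label{average}
\|\bar B_z-\tilde B_z\|\leq\frac{1}{\sqrt\nu},\qquad z=0,1.
\end{equation}
The argument is in the spirit of local models built from symmetric extensions \cite{Terhal}.

Running the whole chain with random inputs amounts to one measurement $\{M_{\vec y,\vec b}\}$ on the source qubit, whose outcome lists all inputs and outputs. It satisfies $\sum_{\vec b}M_{\vec y,\vec b}=2^{-n}\openone$, and
\begin{equation}
\bar B_z=\sum_{\vec y,\vec b}F_z(\vec y,\vec b)\,M_{\vec y,\vec b},\qquad F_z=\frac2\nu\sum_{l\in J:\,y_l=z}b_l.
\end{equation}
Define $\tilde B_z$ by truncating $F_z$ to $[-1,1]$. Both $\tilde B_z$ are post-processings of $M$, so they are jointly measurable. If $\nu_z$ parties in $J$ have input $z$, then $|F_z|\leq2\nu_z/\nu$, and the truncation changes $F_z$ by at most $|\nu_0-\nu_1|/\nu$. This bound depends only on the inputs. Its mean is at most $1/\sqrt\nu$, because $(\nu_0-\nu_1)^2$ has mean $\nu$. This proves \eqref{average}.

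Let $2-\Delta$ be the largest CHSH value of $\rho$ when the first qubit is measured with two basis projections and the second with a jointly measurable pair. The maximum exists by compactness, and $\Delta\geq0$. Taking $J$ to be the whole chain, \eqref{sum} and \eqref{average} give $\Delta<4/\sqrt n$. Unbounded $n$ therefore requires $\Delta=0$.

\subsection*{2. States with $\Delta=0$}

A jointly measurable pair arises as the two marginals of a measurement $\{G_{++},G_{+-},G_{-+},G_{--}\}$. Its CHSH value $S$ obeys
\begin{equation}\label{parent}
\frac{2-S}{2}=\langle(\openone-Q_0)\otimes G_{++}\rangle+\langle(\openone+Q_0)\otimes G_{--}\rangle+\langle(\openone-Q_1)\otimes G_{+-}\rangle+\langle(\openone+Q_1)\otimes G_{-+}\rangle.
\end{equation}
Each term is non-negative, and each $(\openone\pm Q_x)/2$ is a rank-one projector. If $S=2$, then for every $\ket\beta$ in the range of one of the $G$'s, the kernel of $\rho$ contains a product vector $\ket\alpha\ket\beta$, where $\ket\alpha$ spans the accompanying projector.

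The $G$'s sum to $\openone$, so the kernel contains two product vectors $\ket{\alpha_0}\ket{\beta_0}$ and $\ket{\alpha_1}\ket{\beta_1}$ with $\beta_0$ and $\beta_1$ not parallel. Since $\rho$ is mixed, they span the kernel. The vectors $\alpha_0$ and $\alpha_1$ are not parallel either, since $\rho$ would otherwise be a product state. Any combination of the two kernel vectors with both coefficients non-zero then has Schmidt rank two, so the kernel contains no other product directions. Consequently each $G$ is a multiple of $\ketbra{\beta_0}{\beta_0}$ or of $\ketbra{\beta_1}{\beta_1}$, and completeness forces $\beta_0\perp\beta_1$. In a suitable basis,
\begin{equation}\label{kernel}
\ker\rho=\text{span}\{\ket{\alpha_0}\ket0,\ \ket{\alpha_1}\ket1\}.
\end{equation}

Under (d), the same reasoning applies with the two sides exchanged. The two product directions in the kernel are unique, so it gives $\alpha_0\perp\alpha_1$. Then $\rho$ is supported on the span of $\ket{\alpha_1}\ket0$ and $\ket{\alpha_0}\ket1$. As $\rho$ is entangled, it has the form \eqref{states} up to local unitaries.

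\subsection*{Appendix B: Necessary condition for one-sided qubit protocols}
\renewcommand\theequation{B\arabic{equation}}
\setcounter{equation}{0}

We prove that (c) implies (a). By Appendix A, it remains to treat entangled states with kernel \eqref{kernel}, where the unit vectors $\alpha_z$ have overlap $o=|\langle\alpha_0|\alpha_1\rangle|^2\in(0,1)$. For these states, we show that a qubit protocol satisfying \eqref{sum}, with basis projections $Q_x$, has bounded $n$. All constants below depend only on $\rho$.

\subsection*{1. The neighbourhood of the local bound}

Suppose that \eqref{parent} vanishes. A non-zero multiple of $\ketbra zz$ can occur as one of the $G$'s only if the accompanying projector is $\ketbra{\alpha_z}{\alpha_z}$. Because $0<o<1$, the vectors $\alpha_0$ and $\alpha_1$ cannot be eigenvectors of the same $Q_x$. The four projectors $(\openone\pm Q_x)/2$ are then distinct, and they determine the $G$'s. Up to relabelling, the only solution is
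\begin{equation}\label{special}
Q_x=\openone-2\ketbra{\alpha_x}{\alpha_x},\qquad (\tilde B_0,\tilde B_1)=(\openone,\sigma_Z).
\end{equation}
There are eight relabellings. They are generated by flipping the sign of $Q_1$ while exchanging the two inputs on the $B$ side, and by exchanging $Q_0$ and $Q_1$ while flipping the output for input $1$ on the $B$ side. Applied to all $B_l$ at once, they leave every $S_l$ and $\Lambda_l$ unchanged.

For party $B_l$, define the effects $e_l=(\openone-B^l_0)/2$ and $f_l=(\openone+B^l_1)/2$, and the deviation
\begin{equation}
d_l=\tr e_l+\bra1f_l\ket1+\bra0(\openone-f_l)\ket0.
\end{equation}
The same formula defines the deviation $d$ of any pair of observables. It is non-negative and affine, and it vanishes at \eqref{special}. Define also the operators $\omega_x=\frac12\tr_A[((\openone-Q_x)\otimes\openone)\rho]\geq0$ and $\Gamma=\tr_A[((Q_0+Q_1)\otimes\openone)\rho]$. Substitution into the CHSH parameter gives
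\begin{equation}\label{split}
2-S_l=4E_l+2\tr(\Gamma e_l),\qquad E_l\equiv\tr(\omega_0f_l)+\tr[\omega_1(\openone-f_l)]\geq0.
\end{equation}

Let $p_z$ be the probability of finding the second qubit in $\ket z$. It is positive because $\rho$ is entangled. At \eqref{special}, we have $\omega_0=p_1(1-o)\ketbra11$, $\omega_1=p_0(1-o)\ketbra00$ and $\bra z\Gamma\ket z=2p_zo$. By continuity, there are $\eta>0$ and a closed neighbourhood $\mathcal N$ of the pair $(Q_0,Q_1)$ in \eqref{special}, containing none of its seven relabelled copies, on which
\begin{equation}\label{nbhd}
\bra z\Gamma\ket z\geq2\eta,\qquad\omega_0\geq\eta\ketbra{\psi_1}{\psi_1},\qquad\omega_1\geq\eta\ketbra{\psi_0}{\psi_0},\qquad\|\ket{\psi_z}-\ket z\|\leq\frac\eta8.
\end{equation}
Here $\psi_1$ and $\psi_0$ are leading unit eigenvectors of $\omega_0$ and $\omega_1$, respectively. Since $\|\Gamma\|\leq2$, on $\mathcal N$ every $e\geq0$ satisfies
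\begin{equation}\label{Gamma}
\tr(\Gamma e)\geq2\eta\tr e-4|\bra0e\ket1|\geq\eta\tr e-4|\bra{\psi_0}e\ket{\psi_1}|.
\end{equation}

\textbf{Stability:} For every $\epsilon>0$ there is $\gamma(\epsilon)>0$ with the following property. Suppose that a pair of observables on the second qubit lies within $\gamma(\epsilon)$ of a jointly measurable pair, and that it reaches $S\geq2-\gamma(\epsilon)$ with basis projections $Q_0,Q_1$. Then some relabelling puts $(Q_0,Q_1)$ in $\mathcal N$. Moreover, if $(Q_0,Q_1)\in\mathcal N$, then $d\leq\epsilon$.

Indeed, a sequence of counterexamples with $\gamma\to0$ would have a convergent subsequence. Its limit would be jointly measurable with $S=2$, and hence one of the eight solutions. So the first conclusion holds eventually along the subsequence. If infinitely many of its terms have $(Q_0,Q_1)\in\mathcal N$, the limit is \eqref{special} itself and $d\to0$. So the second conclusion also holds eventually, which is a contradiction.

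In the next two parts we assume that $(Q_0,Q_1)\in\mathcal N$.

\subsection*{2. A violation disturbs every later party}

Let $j<l$. Let $g_\pm$ be the effect, on the source qubit, for the outputs $b_j=-1$ and $b_l=\pm1$, given $y_j=0$ and $y_l=1$ and averaged over the other inputs. Then $g_++g_-=e_j$. Since $y_j=0$ has probability $\frac12$, we also have $g_+\leq2f_l$ and $g_-\leq2(\openone-f_l)$. Two applications of the Cauchy-Schwarz inequality, together with \eqref{nbhd}, give
\begin{equation}
|\bra{\psi_0}e_j\ket{\psi_1}|\leq\sqrt{\tr(g_+)\bra{\psi_1}g_+\ket{\psi_1}}+\sqrt{\tr(g_-)\bra{\psi_0}g_-\ket{\psi_0}}\leq\sqrt{\frac{2E_l\tr e_j}{\eta}}.
\end{equation}
Inserting this in \eqref{split} and \eqref{Gamma}, and maximising over $\tr e_j$, we obtain
\begin{equation}\label{cost}
S_j-2\leq-2\eta\tr e_j+8\sqrt{\frac{2E_l\tr e_j}{\eta}}\leq\frac{16E_l}{\eta^2}\qquad\text{for all }l>j.
\end{equation}

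\subsection*{3. A violation needs coherence}

Let $c_l=\|\Lambda_l(\ketbra01)\|_1$. Then $c_1=1$, and $c_l$ is non-increasing because channels contract the trace norm. If $B_l$ has input $1$, the two outputs correspond to completely positive maps on the source qubit with effects $f_l$ and $\openone-f_l$. A completely positive map $\Phi$ with Kraus operators $K$ and effect $F$ obeys $\|\Phi(\ketbra01)\|_1\leq\sum_K\|K\ket0\|\,\|K\ket1\|\leq\sqrt{\bra0F\ket0\bra1F\ket1}$. For each of the two effects this is at most $\sqrt{d_l}$. Averaging over the two inputs gives
\begin{equation}\label{decay}
c_{l+1}\leq\frac{c_l}{2}+\sqrt{d_l}.
\end{equation}

Put $c_*=\min\{\eta/4,\gamma(1/8)\}$. We claim that, whenever $c_l\leq c_*$,
\begin{equation}\label{late}
S_l\leq2,\qquad\text{and}\qquad2-S_l\geq4E_l\quad\text{if }d_l\leq\tfrac18.
\end{equation}
Both parts use the fact that the off-diagonal entries of $\Lambda_l^\dagger(O)$ have modulus at most $c_l\|O\|$ for Hermitian $O$.

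Suppose first that $d_l>\frac18$. The observables $B^l_y$ lie within $c_l$ of their diagonal parts, which are jointly measurable. Stability then gives $S_l<2$.

Suppose next that $d_l\leq\frac18$. Party $B_l$ distinguishes $\Lambda_l(\ketbra00)$ from $\Lambda_l(\ketbra11)$ so well that their trace distance is at least $\frac78$. These are qubit states, and this is the only step that uses the dimension of the relayed system. Their Bloch vectors obey $|\vec r_0-\vec r_1|\geq\frac74$, so the parallelogram law gives $|\vec r_0+\vec r_1|<1$. Hence $\Lambda_l(\openone)\geq\openone/2$. Write $e_l=\Lambda_l^\dagger(e')$, where $e'\geq0$ is the effect measured by $B_l$. Then $\tr e_l=\tr[e'\Lambda_l(\openone)]\geq\|e'\|/2$, and so $|\bra0e_l\ket1|\leq2c_l\tr e_l$. The first inequality in \eqref{Gamma} now gives $\tr(\Gamma e_l)\geq0$, and \eqref{late} follows from \eqref{split}.

\subsection*{4. Counting the parties}

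Set $\epsilon=\min\{\frac18,c_*^2/16\}$ and $\gamma=\gamma(\epsilon)$. Choose positive integers $\nu\geq\gamma^{-2}$ and $t$ with $2^{-t}\leq c_*/2$, and put $V=\nu+t$. We may assume that $n\geq\nu$. By \eqref{sum}, \eqref{average} and stability, we can relabel so that $(Q_0,Q_1)\in\mathcal N$.

Call $B_l$ \textit{close} if $d_l\leq\epsilon$ and \textit{far} otherwise. Call $B_l$ \textit{late} if at least $t$ close parties precede it. By \eqref{decay}, a late party has $c_l\leq2^{-t}+2\sqrt\epsilon\leq c_*$, and by \eqref{late} it does not violate. So at most $t$ close parties violate.

The average observables of any $\nu$ far parties have $d>\epsilon$. By \eqref{average} and stability, their average CHSH value is below $2-\gamma$. So fewer than $\nu$ far parties violate, and there are fewer than $V$ violators in total. Let $g$ be the largest violation, so that $0<g\leq2\sqrt2-2<1$. The positive terms of \eqref{sum} add up to less than $Vg$.

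Divide the far parties into groups of $\nu$, with fewer than $\nu$ left over. Each group contributes less than $-\nu\gamma$ to \eqref{sum}. Hence there are fewer than $\nu+V/\gamma$ far parties.

A party that is both close and late comes after every violator. By \eqref{cost} and \eqref{late}, it contributes at most $-\eta^2g/4$ to \eqref{sum}. Hence there are fewer than $4V/\eta^2$ such parties. At most $t$ close parties are not late, so
\begin{equation}
n<V\left(1+\frac1\gamma+\frac{4}{\eta^2}\right).
\end{equation}
The right-hand side depends only on $\rho$. Thus (c) fails for these states, which completes the proof.

\subsection*{Appendix C: Doubly exponential decay for the maximally entangled state}
\renewcommand\theequation{C\arabic{equation}}
\setcounter{equation}{0}

To prove \eqref{upper}, it is enough to consider the pairs $A_1-B_l$ in a projective protocol on $\ket{\phi^+}$.

\subsection*{1. Deterministic strategies}

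Fix $\lambda$ and write $S_l=S^{(\lambda)}_{1l}$. A violation requires both parties to use two basis projections. A party who does so leaves the state separable. Hence at most one party $B_j$ violates, and all earlier parties have a trivial setting. We show that in this case
\begin{equation}\label{three}
(S_j-2)^2\leq16\,(2-S_h)(2-S_l)\qquad\text{for all }h<j<l.
\end{equation}

Let $\vec a_x$ be the unit Bloch vector of the transpose of $A^1_x$. Write $\vec a_0+\vec a_1=2\cos\theta\,\vec n_0$ and $\vec a_0-\vec a_1=2\sin\theta\,\vec n_1$, with orthonormal $\vec n_0,\vec n_1$ and $\theta\in[0,\frac\pi2]$. Let $\vec b^{\,l}_y\cdot\vec\sigma$ be the traceless part of $B^l_y$, so that $|\vec b^{\,l}_y|\leq1$. For every party,
\begin{equation}
S_l=2\cos\theta\;\vec n_0\cdot\vec b^{\,l}_0+2\sin\theta\;\vec n_1\cdot\vec b^{\,l}_1.
\end{equation}
Choose $\phi_y\in[0,\frac\pi2]$ with $|\vec n_0\cdot\vec b^{\,j}_y|\leq\cos\phi_y$ and $|\vec n_1\cdot\vec b^{\,j}_y|\leq\sin\phi_y$, and put $\delta_y=\phi_y-\theta$.

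For $h<j$, one of the vectors $\vec b^{\,h}_y$ vanishes. Thus $S_h\leq2\xi$, where $\xi=\max\{\cos\theta,\sin\theta\}$, and
\begin{equation}\label{before}
\sin^22\theta=4\xi^2(1+\xi)(1-\xi)\leq8(1-\xi)\leq4(2-S_h).
\end{equation}
For $l>j$, the qubit received by $B_l$ depends on the source only through the input and output of $B_j$. Each $\vec b^{\,l}_y$ therefore has the form $\frac12(\zeta_0\vec b^{\,j}_0+\zeta_1\vec b^{\,j}_1)$ with $|\zeta_0|,|\zeta_1|\leq1$. Hence
\begin{equation}\label{after}
S_l\leq\cos\delta_0+\cos\delta_1\leq2-\tfrac12\left(\sin^2\delta_0+\sin^2\delta_1\right).
\end{equation}
For the violator,
\begin{equation}
S_j\leq2\cos\theta\cos(\theta+\delta_0)+2\sin\theta\sin(\theta+\delta_1)\leq2+\sin2\theta\,(\sin\delta_1-\sin\delta_0).
\end{equation}
It follows that $(S_j-2)^2\leq2\sin^22\theta\,(\sin^2\delta_0+\sin^2\delta_1)$. With \eqref{before} and \eqref{after}, this gives \eqref{three}.

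\subsection*{2. Averaging over the shared randomness}

Let $P_l$ and $L_l$ be the averages over $\lambda$ of the positive and negative parts of $S^{(\lambda)}_{1l}-2$. We may assume that every pair violates, so that $P_l>L_l\geq0$ and $S_{1l}-2\leq P_l$. Each $\lambda$ has at most one violator. Hence $\sum_lP_l\leq2\sqrt2-2<1$, and \eqref{three} with the Cauchy-Schwarz inequality gives
\begin{equation}\label{chain}
\sum_{j:\,h<j<l}P_j\leq4\sqrt{L_hL_l}\leq4\sqrt{P_hP_l}.
\end{equation}

Let $h$ minimise $P_h$. At least $\lfloor n/2\rfloor$ indices lie on one side of $h$. Since \eqref{chain} is symmetric under reversing the order, we may take them to follow $h$. For $t\leq\lfloor n/2\rfloor$, put $R_t=(P_{h+1}+\cdots+P_{h+t})/P_h$. Then $R_t\geq t$, and \eqref{chain} with $l=h+t+1$ gives
\begin{equation}
R_{t+1}\geq R_t+\frac{R_t^2}{16}.
\end{equation}
Starting from $R_5\geq5$, the numbers $R_6,\ldots,R_{10}$ are at least $6.5$, $9$, $14$, $26$ and $64$. From there, $R_{t+1}/16\geq(R_t/16)^2$ gives $R_t\geq2^{2^{t-9}}$. For $n\geq20$, we conclude that $S_{1h}-2\leq P_h<1/R_{\lfloor n/2\rfloor}$, which proves \eqref{upper}.

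\subsection*{Appendix D: Four violations with two parties on each side}
\renewcommand\theequation{D\arabic{equation}}
\setcounter{equation}{0}

Let the state be $\ket{\phi^+}$. We mix four projective strategies and list the values $(S_{11},S_{12},S_{21},S_{22})$ for each. Write $c=\cos\theta$ and $s=\sin\theta$.

For $\lambda=1$, parties $A_1$ and $B_1$ use the optimal CHSH measurements, while $A_2$ and $B_2$ always output $+1$. This gives $(2\sqrt2,0,0,2)$.

For $\lambda=2$, parties $A_1$ and $B_1$ output $+1$ and leave the qubits untouched, while $A_2$ and $B_2$ use the optimal measurements. This gives $(2,0,0,2\sqrt2)$.

For $\lambda=3$, party $A_1$ measures $c\,\sigma_Z+(-1)^xs\,\sigma_X$ and then rotates the measured axis onto the $Z$ axis. Party $A_2$ measures $\sigma_Z$ for both inputs, so both of its effective observables are $c\,\sigma_Z$. Party $B_1$ measures $(\sigma_Z,\openone)$ and party $B_2$ measures $(\sigma_Z,\sigma_X)$. This gives $(2c,2c+s,2c,2c)$.

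For $\lambda=4$, the two sides exchange the roles they have for $\lambda=3$. This gives $(2c,2c,2c+s,2c)$.

Choose probabilities proportional to $(q,q,1,1)$ with $q=(\sqrt2-1)s/2$. Then $q(2+2\sqrt2)=s$, and all four CHSH parameters equal
\begin{equation}
S=\frac{4\cos\theta+\sin\theta}{2+(\sqrt2-1)\sin\theta}.
\end{equation}
Taking $\sin\theta=\frac1{24}$ gives \eqref{four}. On the maximally mixed state, these strategies give only the values $0$ and $2$. Mixing in white noise at visibility $v$ therefore leaves every parameter at least $vS$, which exceeds $2$ for $v>0.9991$.

\end{document}
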